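\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Number and Structure of Weighing Matrices of a Given Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify almost all weighing matrices of weight $6$: up to
transposition, they correspond to loopless $4$-regular multigraphs.
For every fixed $k\ge4$, we show that there are at most
$n^{(\frac12\log_2k-1)n}e^{O(n)}$ inequivalent weighing matrices of
order $n$ and weight $k$, and that the exponent is attained precisely
when $k$ is a power of $2$. The number grows superexponentially if and
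only if $k\ge6$.
\end{abstract}

\section{Introduction}

An $n\times n$ matrix $W$ with entries $0,\pm1$ is a weighing matrix of
order $n$ and weight $k$ if $WW^T=kI_n$. Two $(0,\pm1)$-matrices are
\emph{equivalent} if one is obtained from the other by permuting and
negating rows and columns. We write $N(n,k)$ for the number of
equivalence classes of weighing matrices of order $n$ and weight $k$,
and call $n$ \emph{admissible} for $k$ if $N(n,k)>0$.

The weights $k\le5$ were treated for all orders by Chan, Rodger and
Seberry~\cite{CRS}. Harada and Munemasa~\cite{HM} corrected the
classification for weight $5$ and completed it for all weights at orders
up to $15$ and order $17$. For weight $6$ they found by computer that
$N(n,6)=8,30,49,190$ for $n=12,16,20,24$. Recently Levit, Mohar and
Tayfeh-Rezaie~\cite{LMT} classified the orthogonal signed graphs of
degree $5$, which gives another proof for weight $5$. They also
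constructed infinite families of degrees $6$ and $8$ by a ``split and
join'' operation. We know of no earlier structure theorem or asymptotic
enumeration for any weight $k\ge6$.

In this paper, we go beyond weight $5$. Each loopless $4$-regular
multigraph $G$ on $n/4$ vertices gives a weighing matrix $W(G)$ of order
$n$ and weight $6$. We prove that all but a vanishing proportion of the
classes of weight $6$ contain some $W(G)$ or $W(G)^T$. If $U(a)$ denotes
the number of such multigraphs on $a$ vertices, up to isomorphism, then
\[
N(n,6)=(2+o(1))\,U(n/4)\qquad(n\equiv0\bmod 4).
\]
For every fixed $k\ge4$ we prove that
\[
N(n,k)\le n^{(\frac12\log_2k-1)n}e^{O(n)}.
\]
If $k$ is a power of $2$, then equality holds for all admissible $n$.
For every other $k$ the exponent is smaller. We do not list the
exceptional matrices of weight $6$, and we do not determine the exact
exponent for the remaining weights.

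The paper has the following plan. Section~\ref{Sec:con} contains the
constructions. Joining two rows is the familiar step of the fast
Hadamard transform, and in view of this and of~\cite{LMT} we claim no
novelty for the operation itself. Section~\ref{Sec:method} describes the
counting method. It reveals the rows in random order, as in
Radhakrishnan's proof of Br\'egman's theorem~\cite{R}, and uses the fact
that an edge closing a short cycle is cheap to describe, as
in~\cite{HLM}. The main new ingredient is the sharp estimate in
Proposition~\ref{prop:key}. The weights $2^d$, the weight $6$ and the
other weights are considered in Sections~\ref{Sec:2d}, \ref{Sec:6}
and~\ref{Sec:other}, respectively.

\section{Constructions}\label{Sec:con}

Throughout, $C$ denotes a positive constant which depends only on the
weight and may change from one occurrence to the next. The \emph{graph}
of a matrix is the bipartite graph on its rows and columns whose edges
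are the nonzero entries. The matrix is \emph{indecomposable} if this
graph is connected. In general, the components give a decomposition into
indecomposable direct summands, unique up to order and equivalence. Two
vectors \emph{meet} if their supports intersect. We also say that a row
contains the columns in its support.

\subsection{Joining rows}

To \emph{join} rows $v,v'$ with disjoint supports is to replace them by
$v+v'$ and $v-v'$. The inverse operation is called \emph{splitting}.
Joining all rows of a weighing matrix in pairs doubles its weight.

\begin{lem}\label{lem:pad}
If $N(n,k)\ge C^{-n}n^{cn}$ for all large multiples $n$ of some integer
$q$, then such a bound holds for all admissible $n$.
\end{lem}
\begin{proof}
Let $n_0$ be the least admissible order congruent to $n$ modulo $q$.
Then $n_0$ is bounded. Adding a fixed direct summand of order $n_0$ is
injective on classes, so $N(n,k)\ge N(n-n_0,k)$.
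\end{proof}

\begin{prop}\label{prop:lower}
Suppose that there is an indecomposable weighing matrix of order $g$ and
weight $l$, and let $k=2^dl$. Then
$N(n,k)\ge C^{-n}n^{(d/2-1/g)n}$ for all admissible $n$.
\end{prop}
\begin{proof}
Let $n$ be a large multiple of $2g$. Let $F(n,w)$ count the weighing
matrices of order $n$ and weight $w$ up to permuting and negating rows
only. Partitioning the columns into sets of size $g$ and placing the
given matrix on each set, we obtain
\[
F(n,l)\ge \frac{n!}{(g!)^{n/g}(n/g)!}\ge C^{-n}n^{(1-1/g)n}.
\]

In a matrix of weight $w$, each row meets at most $\Delta=w^2$ others.
We match the rows in disjoint pairs. While $2j>2\Delta+2$ rows remain,
the first of them has at least $2j-1-\Delta\ge j$ possible partners. The
last $2\Delta+2$ rows can be matched by Dirac's theorem on Hamilton
cycles. Hence there are at least $(n/2)!/(\Delta+1)!$ matchings.

In the joined matrix at most $2w$ rows share a support. So there are at
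most $(2w)^n$ ways to pair its rows for splitting, and
$F(n,2w)\ge C^{-n}n^{n/2}F(n,w)$. We apply this $d$ times, and use
$N(n,k)\ge F(n,k)/(2^nn!)$ and Lemma~\ref{lem:pad}.
\end{proof}

\subsection{Multigraphs}\label{Sec:graphs}

Let
\[
W_3=\left(\begin{array}{rrrr}
1&1&1&0\\ 1&-1&0&1\\ 1&0&-1&-1\\ 0&1&-1&1
\end{array}\right),
\]
with rows $v_1,\dots,v_4$. Any two orthogonal $(0,\pm1)$-vectors of
weight $3$ which meet can be brought to the form $v_1,v_2$ by permuting
and negating coordinates. The only nonzero vectors in $\{0,\pm1\}^4$
orthogonal to $v_1$ and $v_2$ are $\pm v_3,\pm v_4$. Moreover, the map
$(x_1,x_2,x_3,x_4)\mapsto(x_2,x_1,x_3,-x_4)$ fixes $v_1$, negates $v_2$
and interchanges $v_3,v_4$. Hence every permutation of the rows of $W_3$
is induced, up to signs, by a signed permutation of the columns.

Let $G$ be a loopless $4$-regular multigraph on $a$ vertices. Take the
direct sum of one copy of $W_3$ for each vertex, and assign the four
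rows of that copy to the four edges at the vertex. For each edge, join
its two rows. The result is a weighing matrix $W(G)$ of order $4a$ and
weight $6$. By the previous paragraph, its class depends only on $G$.

Let $U'(a)$ be the number of isomorphism classes of $4$-regular
multigraphs on $a$ vertices with loops allowed, and put
$u(a)=(2/3)^aa!/(a+1)$. Since $a!/(a-j)!\ge(a/e)^j$, we have
\begin{equation}\label{eq:u}
u(a-j)\le (C/a)^ju(a),\qquad
u(a)u(a')\le\binom{a+a'}{a}^{-1}u(a+a').
\end{equation}
Bollob\'as~\cite{B} proved that the number of isomorphism classes of
simple $4$-regular graphs on $a$ vertices is asymptotic to
$e^{-15/4}(4a)!/((2a)!\,96^aa!)$. By Stirling's formula this is
$\Theta(u(a))$.

\begin{lem}\label{lem:U}
Both $U(a)$ and $U'(a)$ are $\Theta(u(a))$ as $a\to\infty$.
\end{lem}
\begin{proof}
It suffices to bound $U'(a)$ from above. We use two reductions. If a
vertex has exactly one loop, delete it and merge its two other edges. If
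two vertices are joined by parallel edges, delete two of these edges and
identify the vertices. After $j$ reductions, say, we reach a simple
graph together with isolated vertices carrying two loops. There are at
most $Cu(a-j)$ such terminal graphs.

Call the vertices and edges \emph{sites}. An inverse reduction replaces
one site by four new sites, in at most three ways, and inverse
reductions at different sites commute. The multigraph is therefore
described by a forest rooted at the $3(a-j)$ sites of the terminal
graph, with $j$ internal nodes, each having four children and one of
three labels. The forest has at most $4a$ nodes, and its shape is
determined by the positions of the internal nodes in depth-first order.
By~(\ref{eq:u}),
\[
U'(a)\le\sum_jCu(a-j)\,3^j\binom{4a}{j}
\le Cu(a)\sum_j\frac{C^j}{j!}.\qedhere
\]
\end{proof}

\section{Counting method}\label{Sec:method}

Let $K$ be a $(0,\pm1)$-matrix whose rows are linearly ordered. The
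\emph{trace} of a row $s$ on a row $r$ is $\supp s\cap\supp r$. The
traces of the rows preceding $r$ are the edges of a hypergraph on
$\supp r$. We call its connected components the \emph{parts} of $r$, and
denote their number by $m(r)$.

\begin{lem}\label{lem:code}
Consider the indecomposable $(0,\pm1)$-matrices of order $g$, with at
most $k$ nonzero entries in each row and column, which have a row order
with $\sum_rm(r)\le T$. If such a matrix exists, then $T\ge2g-1$. These
matrices form at most $C^gg^{T-2g}$ equivalence classes.
\end{lem}
\begin{proof}
In each part of each row $r$ choose a column $z$, and call the edge $rz$
of the graph \emph{free}. If $y\ne z$ lies in the same part, then there
is a path $r,x,s,y$ in which $s$ precedes $r$, and $x$ is closer to $z$
than $y$ is in the hypergraph. So the edges can be listed in such a way
that each non-free edge joins the ends of a path of three earlier edges.
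In particular, the free edges form a connected spanning subgraph. Thus
$T\ge2g-1$, and at most $T-2g+1$ free edges lie outside a spanning tree
of this subgraph.

Number the edges at each vertex by distinct integers from $1$ to $k$. We
record the following data.
\begin{itemize}
\item[(a)] The spanning tree, as an unlabelled rooted tree with these
numbers on its edges and with a row as its root.
\item[(b)] For each row and each edge at it: its sign, its numbers at
both ends, whether it is free, and, if not, the three numbers which
trace its path.
\item[(c)] The column end of each free edge outside the tree.
\end{itemize}
There are at most $C^g$ possibilities for (a) and (b), and at most
$g^{T-2g+1}\le2^gg^{T-2g}$ for (c). The matrix is recovered up to
equivalence by repeatedly inserting any edge whose path is already
known. The row order is not needed for this.
\end{proof}

A \emph{hierarchy} on a finite set $\Omega$ is the family of sets
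obtained by dividing $\Omega$ into two nonempty sets and continuing in
the same way until singletons are reached. For $x\ne y$, let $[x,y]$ be
the smallest member containing $x$ and $y$. Define
\[
\beta(k)=\max\frac1k\sum_{x\ne y}\frac1{|[x,y]|},
\]
where the maximum is over the hierarchies on a $k$-set and the sum is
over ordered pairs. A division into sets of sizes $a,b$ contributes
\[
\frac{2ab}{a+b}\le\frac12\bigl((a+b)\log_2(a+b)-a\log_2a-b\log_2b\bigr)
\]
to the sum. This is the standard inequality $4p(1-p)\le H(p)$ for the
binary entropy $H$, and it is strict unless $a=b$. The right-hand sides
telescope, so
\begin{equation}\label{eq:beta}
\beta(k)\le\tfrac12\log_2k,\quad
\text{with equality only if $k$ is a power of $2$.}
\end{equation}

Let $S_1,\dots,S_t$ be subsets of $\Omega$. For distinct $x,y\in S_j$,
consider the hypergraph whose edges are $S_j$ and those $S_i$ with $i<j$
which do not contain both $x$ and $y$. Let $D_j(x,y)$ be its component
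containing $x$.

\begin{lem}\label{lem:tree}
There is a hierarchy on $\Omega$ such that $[x,y]\subset D_j(x,y)$ for
all $j$ and all distinct $x,y\in S_j$.
\end{lem}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. We may assume
that $S=S_1$ is nonempty. Take a hierarchy on $S$ for the sets
$S_i\cap S$ $(i\ge2)$. Let $\Omega/S$ be obtained by contracting $S$ to
a point, and take a hierarchy on $\Omega/S$ for the images of the $S_i$
$(i\ge2)$. The first hierarchy and the preimage of the second together
form a hierarchy on $\Omega$.

Suppose that $x,y\in S$. For $j=1$ we have $[x,y]\subset S=D_1(x,y)$.
For $j\ge2$, the set $D_j(x,y)$ computed in $S$ is contained in the one
computed in $\Omega$, which gives the assertion.

Suppose that $\{x,y\}\not\subset S$. Then $j\ge2$, and $S$ is an edge of
the hypergraph defining $D_j(x,y)$. Every other set omitted from this
hypergraph is also omitted from the corresponding hypergraph on
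$\Omega/S$. Hence the preimage of the component in $\Omega/S$ is
contained in $D_j(x,y)$.
\end{proof}

Now let $W=(w_{sx})$ be a weighing matrix of weight $k$. Fix a row $r$
and put $\Omega=\supp r$. For a row $s$ and $x\in\Omega$, put
$f_s(x)=w_{sx}w_{rx}$. The orthogonality of the rows and of the columns
gives
\begin{equation}\label{eq:orth}
\sum_{x\in\Omega}f_s(x)=0\quad(s\ne r),\qquad
\sum_sf_s(x)f_s(y)=0\quad(x\ne y).
\end{equation}

\begin{prop}\label{prop:key}
If the rows of $W$ are ordered uniformly at random, then
$\EE\,m(r)\le1+\beta(k)$.
\end{prop}
\begin{proof}
Let $s_1,s_2,\dots$ be independent uniformly random rows. Their first
occurrences define a uniformly random order. Write $f_i=f_{s_i}$, and
let $S_i$ be the trace of $s_i$ on $r$. For $x\in\Omega$, let $P_i(x)$
be the component of $x$ in the hypergraph with edges $S_1,\dots,S_i$.
Put
\[
\kappa_i(x)=\begin{cases}1/|P_i(x)|&\text{if }r\notin\{s_1,\dots,s_i\},\\
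0&\text{otherwise.}\end{cases}
\]
This sequence is nonincreasing and starts with $\kappa_0(x)=1$. Its sum
has finite expectation, which justifies the rearrangements below.

We have $m(r)=\sum_x\sum_{i\ge1}\kappa_{i-1}(x)\one[s_i=r]$. The row
$s_i$ is independent of $\kappa_{i-1}(x)$, and is $k$ times as likely to
contain $x$ as to equal $r$. Hence
\[
k\,\EE\,m(r)=\sum_x\EE\sum_{i\ge1}\kappa_{i-1}(x)f_i(x)^2
\le k+\sum_x\EE\sum_{i\ge1}\kappa_i(x)f_i(x)^2,
\]
since the nonnegative differences $\kappa_{i-1}(x)-\kappa_i(x)$ sum to
$1$. If $s_i=r$, then $\kappa_i(x)=0$. Otherwise
$f_i(x)^2=-\sum_{y\ne x}f_i(x)f_i(y)$ by~(\ref{eq:orth}). Therefore
\begin{equation}\label{eq:A}
k\,\EE\,m(r)\le k+\sum_{x\ne y}A(x,y),\quad
A(x,y)=-\EE\sum_{i\ge1}\kappa_i(x)f_i(x)f_i(y).
\end{equation}

Fix $x\ne y$, and write $\kappa_i=\kappa_i(x)$ and
$\varepsilon_i=f_i(x)f_i(y)$. By~(\ref{eq:orth}), $\varepsilon_i$ takes
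the values $1$ and $-1$ with the same probability, which is positive
because $f_r=1$. Let $\sigma$ be the first index with $\varepsilon_i=1$,
and $\tau=\tau(x,y)$ the first with $\varepsilon_i=-1$. The variable
$\kappa_{i-1}\one[i>\sigma]$ is independent of $\varepsilon_i$, so
\[
-\EE\sum_{i>\sigma}\kappa_i\varepsilon_i
=\EE\sum_{i>\sigma}(\kappa_{i-1}-\kappa_i)\varepsilon_i
\le\EE\,\kappa_\sigma.
\]
The right-hand side cancels the term $i=\sigma$ of $A(x,y)$. Since
$D_i(x,y)\subset P_i(x)$, we obtain
\[
A(x,y)\le\sum_{i\ge1}\EE\,
\frac{\one[\varepsilon_i=-1,\ \varepsilon_l\ne1\text{ for all }l<i]}
{|D_i(x,y)|}.
\]
Condition on $s_i$, on the set of $l<i$ with $\varepsilon_l=0$, and on
the rows $s_l$ for these $l$. This determines $D_i(x,y)$, while the
other $\varepsilon_l$ with $l<i$ are independent fair signs. So we may
replace ``$\varepsilon_l\ne1$'' by ``$\varepsilon_l\ne-1$'', which gives
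\[
A(x,y)\le\EE\,\frac1{|D_{\tau(x,y)}(x,y)|}.
\]
Almost surely all $\tau(x,y)$ are finite. Lemma~\ref{lem:tree}, applied
to a long enough initial segment of $S_1,S_2,\dots$, then shows that
$\sum_{x\ne y}1/|D_{\tau(x,y)}(x,y)|\le k\beta(k)$. The result follows
from~(\ref{eq:A}).
\end{proof}

\section{Weighing matrices of weight $2^d$}\label{Sec:2d}

We first give the upper bound for all weights.

\begin{thm}\label{thm:upper}
Let $k\ge4$ and $b=\max\{\beta(k)-1,0\}$. Then $N(n,k)\le C^nn^{bn}$ for
all $n$. Here $b\le\frac12\log_2k-1$, and the inequality is strict
unless $k$ is a power of $2$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:key}, every weighing matrix of order $g$ and
weight $k$ has a row order with $\sum_rm(r)\le(1+\beta(k))g$. By
Lemma~\ref{lem:code}, there are at most $C^gg^{bg}$ indecomposable
classes of order $g$. Summing over the at most $2^n$ compositions of $n$
gives the bound. The last assertion is~(\ref{eq:beta}).
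\end{proof}

Proposition~\ref{prop:lower} with $g=l=1$ gives a matching lower bound.

\begin{thm}\label{thm:2d}
For fixed $d\ge2$ and all admissible $n$,
\[
N(n,2^d)=n^{(d/2-1)n}e^{O(n)}.
\]
\end{thm}

\section{Weighing matrices of weight 6}\label{Sec:6}

In this section $W$ has order $n$ and weight $6$. Since $6$ is not a sum
of two squares, $n$ is divisible by $4$ (see~\cite[Section 3]{HM}).

\subsection{Twins and cells}

Two rows $r,r'$ with the same support are \emph{twins}. A row has at
most one twin, as there are no three pairwise orthogonal vectors in
$\{\pm1\}^6$. The vectors $(r\pm r')/2$, taken up to sign, are the
\emph{halves} of the pair, and each is the \emph{partner} of the other.
They have weight $3$ and disjoint supports. They are orthogonal to all
other rows and halves.

A \emph{row cell} is a set $B$ of four columns which supports four
halves forming a matrix equivalent to $W_3$. Every column of $B$ lies in
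three of these halves, and this accounts for all six rows through it.
Hence no other half meets $B$, the rows meeting $B$ form four twin
pairs, and distinct row cells are disjoint. Twin columns, their halves
and \emph{column cells} are defined by transposition. Let $G_0$ consist
of two vertices joined by four edges.

\begin{lem}\label{lem:cell}
The following statements and their transposes hold.
\begin{itemize}
\item[\rm(i)] Let $X$ be the support of a half of twin rows $r,r'$. The
other rows meeting $X$ meet it in $2$-subsets, and each $2$-subset
occurs twice. In particular, $X$ contains no two twin columns.
\item[\rm(ii)] Two distinct halves of rows which meet lie in a row cell.
\item[\rm(iii)] If a row meets a row cell and contains a column which
meets a column cell, then its indecomposable summand is equivalent to
$W(G_0)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The intersections have even size by orthogonality, and each column
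of $X$ lies in four rows other than $r,r'$.

(ii) We may assume that the halves are $v_1,v_2$, supported on a set $B$
of four columns. All other rows, and the partners of $v_1,v_2$, restrict
to $0$, $\pm v_3$ or $\pm v_4$ on $B$. The partners restrict to $0$,
since $v_3$ and $v_4$ meet both $v_1$ and $v_2$. Counting the entries in
the first two columns, we see that two rows restrict to $\pm v_3$ and
two to $\pm v_4$. Up to sign, the first two are $(v_3,z)$ and $(v_3,z')$,
where $z,z'$ have weight $3$ and $z\cdot z'=-3$. So $z'=-z$, and $v_3$
is a half. The same holds for $v_4$.

(iii) Let $r$ be the row and $r'$ its twin. Let $v$ be their half in the
row cell $B$, with partner $v'$. The column in question has a twin, and
one half of this pair of columns lies in a column cell. By the transpose
of (i), this half contains $r$ or $r'$. So $r$ or $r'$ belongs to a
column cell, and all six columns of $r$ have twins.

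For $x\in\supp v$, the twin $x'$ lies in $\supp v'$ by (i). It lies
outside $B$ and in all six rows through $x$. Hence it lies in the
partners of the three halves containing $x$. By (ii), these partners lie
in a row cell, namely the one containing $v'$. As $x$ varies, we find
that the partners of all four halves in $B$ lie in this one cell.
\end{proof}

The row cells and the twin pairs of rows of $W(G)$ are the vertices and
edges of $G$. Thus $W(G)$ determines $G$. By (iii), $W(G)$ can be
equivalent to some $W(G')^T$ only if every component of $G$ is $G_0$.

\subsection{A local estimate}

We now sharpen Proposition~\ref{prop:key} for weight $6$. Each row meets
at most $15$ others. Put $\delta_0=1/16!$.

\begin{lem}\label{lem:local}
For a uniformly random row order, $\EE\,m(r)\le9/4$. If $r$ has no twin
and some column of $r$ has no twin, then $\EE\,m(r)\le9/4-\delta_0$.
\end{lem}
\begin{proof}
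Let $n_j$ be the expected number of parts of size $j$, so that
$\sum_jjn_j=6$. A column forms a part by itself exactly when $r$ is the
first of the six rows through it. So $n_1=1$. Any two columns of
$\Omega=\supp r$ lie in a row other than $r$. Since a graph or its
complement is connected, either the earlier or the later rows connect
$\Omega$. Reversing the order gives $n_6\ge1/2$. Eliminating $n_4$, we
obtain
\begin{equation}\label{eq:94}
\EE\,m(r)=\frac94+\frac{2n_2+n_3-1}4-\frac{n_5}4-\frac{2n_6-1}4
\le\frac94+\frac{2n_2+n_3-1}4.
\end{equation}

Call a row \emph{short} if its trace on $r$ has size $2$. Let $\mu_{xy}$
be the number of rows with trace $\{x,y\}$. By~(\ref{eq:orth}), the
number of rows with $f_s(x)f_s(y)=1$ equals the number with
$f_s(x)f_s(y)=-1$. Denote it by $\lambda_{xy}$. The rows with trace
$\{x,y\}$ are of the second kind, so $\mu_{xy}\le\lambda_{xy}$. Let
$\rho_{xy}=12-2\lambda_{xy}$ and $\rho_{xyz}$ be the numbers of rows
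meeting $\{x,y\}$ and $\{x,y,z\}$. Put
$\rho^*_{xyz}=\rho_{xyz}-\mu_{xy}-\mu_{xz}-\mu_{yz}$.

A set $X$ of size $2$ or $3$ is a part exactly when $r$ is the first row
meeting $X$ whose trace is not contained in $X$, and the short rows
before $r$ connect $X$. For $|X|=3$, we classify this event by the first
two distinct traces meeting $X$, say $\{x,y\}$ and then $\{x,z\}$. This
gives $2n_2+n_3=\sum_xp(x)$, where
\[
p(x)=\sum_{y}\frac{\mu_{xy}}{\rho_{xy}(\rho_{xy}-\mu_{xy})}
+\sum_{y\ne z}\frac{\mu_{xy}\mu_{xz}}
{\rho_{xyz}(\rho_{xyz}-\mu_{xy})\rho^*_{xyz}},
\]
and $y,z$ run over $\Omega\setminus\{x\}$. We claim that $p(x)\le1/6$.

If $x$ has a twin $y$, then $\rho_{xy}=6$, $\mu_{xy}\le3$ and all other
$\mu_{xz}$ vanish. Hence $p(x)\le1/6$.

Suppose that $x$ has no twin. Then $\mu_{xy}\le\lambda_{xy}\le2$ and
$\rho_{xyz}\ge\rho_{xy}\ge8$. Counting rows through $x$ gives
$\rho^*_{xyz}\ge6-\mu_{xy}-\mu_{xz}$. If five rows through $x$ are
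short, then all $\lambda_{xy}$ and $\mu_{xy}$ equal $1$, and
$p(x)\le5/90+20/360=1/9$. Otherwise $\sum_y\mu_{xy}\le4$, and
\[
48\,p(x)\le\sum_y\mu_{xy}
+\sum_{y\ne z}\frac{\mu_{xy}\mu_{xz}}{6-\mu_{xy}-\mu_{xz}}.
\]
The right-hand side increases with each $\mu_{xy}$. For the maximal
patterns $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$ it equals $8$, $43/6$ and
$7$. This proves the claim, and hence the first assertion.

In the case $\mu_{xy}=\mu_{xz}=2$, only one row $s\ne r$ through $x$ is
not short. As $\lambda_{xy}=\lambda_{xz}=2$, it satisfies
$f_s(x)=f_s(y)=f_s(z)$. By~(\ref{eq:orth}), $s$ is a twin of $r$. So
under the hypothesis of the second assertion some $p(x)$ is less than
$1/6$, and $\EE\,m(r)<9/4$ by~(\ref{eq:94}). Finally, $m(r)$ depends on
the relative order of at most $16$ rows, so $16!\,\EE\,m(r)$ is an
integer.
\end{proof}

\subsection{The core}

From now on we disregard the column cells in summands equivalent to
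$W(G_0)$. Let $a$ and $a'$ be the numbers of row cells and column cells.
Let $R$ be the set of rows meeting a row cell, and $Q$ the set of
columns meeting a column cell. By Lemma~\ref{lem:cell}(iii), $W$
vanishes on $R\times Q$. We may therefore split all twin pairs in $R$
and in $Q$ independently. The result is equivalent to a direct sum of
$a$ copies of $W_3$, $a'$ copies of $W_3^T$, and a nonsingular
$(0,\pm1)$-matrix $K$, which we call the \emph{core}.

We \emph{mark} the rows and columns of $K$ which arose as halves. The
partner of each of them lies in a cell. By Lemma~\ref{lem:cell}(ii), the
marked rows have disjoint supports, and so have the marked columns. No
marked row contains a marked column.

Let $L$ be an indecomposable summand of $K$. It is square, say of order
$g$, with $h$ marked rows and $h'$ marked columns. Then $3h+h'\le g$ and
$h+3h'\le g$, so
\[
\xi(L)=\frac g4-\frac{h+h'}2\ge0,
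\]
with equality only if $h=h'=g/4$.

\begin{lem}\label{lem:core}
Let $\delta=\delta_0/24$. Then $L$ has a row order with
$\sum_rm_L(r)\le2g+\xi(L)-\delta g$, where $m_L$ counts parts in $L$.
\end{lem}
\begin{proof}
Order the rows of $W$ at random, and give each marked row the position
of the earlier of the two twins from which it arose.

Consider a marked row, with support $X$. The six rows in
Lemma~\ref{lem:cell}(i) are not in $R$, by Lemma~\ref{lem:cell}(ii).
They are not in column cells, since $X\cap Q=\emptyset$. So they are
unmarked rows of $L$. They form three pairs, one for each $2$-subset of
$X$, and the twins form a fourth pair. The earliest members of the four
pairs come in uniformly random order. Hence
$\EE\,m_L=(3+2+1+1)/4=7/4$ for a marked row.

Let $r$ be an unmarked row. It contains at most one marked column. A
twin pair in $R$ has the same trace on $r$ as its marked half, if it
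meets $r$ at all. Thus $m_L(r)=m(r)$ if $r$ contains no marked column.
Otherwise $r$ contains in $W$ exactly two columns $c,c'$ of $Q$, and
they are twins. Passing to $L$ identifies $c$ with $c'$ and removes
three rows with trace $\{c,c'\}$. Every row through $c$ contains $c'$.
So the number of parts drops by one if $r$ is the first row through $c$,
and is unchanged otherwise. Hence $\EE\,m_L(r)=\EE\,m(r)-1/6$ for these
$3h'$ rows.

Every unmarked row $r$ contains a column of $W$ without a twin.
Otherwise three halves of columns would meet at $r$, and $r$ would lie
in a column cell or in a summand $W(G_0)$. So the second assertion of
Lemma~\ref{lem:local} applies to the unmarked rows which have no twin in
$W$.

Suppose that an unmarked row $r$ has a twin, and let $X$ be the support
of one of its halves. By Lemma~\ref{lem:cell}(i), $X$ contains at most
one column of $Q$, and some row $s$ meets $X$ in exactly two columns,
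both outside $Q$. Then $s$ is not in a column cell. It has no twin, by
Lemma~\ref{lem:cell}(ii) and because $r\notin R$. So $s$ is an unmarked
row of $L$ which has no twin and meets $r$. It follows that at least
$(g-h)/16\ge g/24$ unmarked rows of $L$ have no twin. Altogether,
\[
\EE\sum_rm_L(r)\le\frac{7h}4+\frac{9(g-h)}4-\frac{h'}2-\delta g
=2g+\xi(L)-\delta g.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:types}
Let $\theta=\delta/5$, and count summands up to equivalences preserving
the marks.
\begin{itemize}
\item[\rm(i)] For given $g\le n$, $h$ and $h'$ with $\xi>0$, there are
at most $C^gn^{\xi-\theta g}$ possible summands $L$.
\item[\rm(ii)] There are finitely many possible summands with $\xi=0$.
For each of them, $h=h'$ is positive and even.
\end{itemize}
\end{lem}
\begin{proof}
There are at most $4^g$ choices of marks. By Lemmas~\ref{lem:code}
and~\ref{lem:core}, we have $\xi\ge\delta g-1$, and there are at most
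$C^gg^{\xi-\delta g}$ summands. If $\xi>0$, then $\xi\ge1/4$, so
$5\xi\ge\xi+1\ge\delta g$. Hence
$g^{\xi-\delta g}\le g^{\xi-\theta g}\le n^{\xi-\theta g}$, which proves
(i).

If $\xi=0$, then $g\le1/\delta$ and $h=h'=g/4$. For the parity we adapt
the elementary divisor argument of~\cite[Section 3]{HM}. Let $D$ be the
diagonal matrix with entry $2$ at the marked columns and $1$ elsewhere.
Then $LDL^T$ is diagonal with entries $3$ and $6$. So $3^{g/2}$ exactly
divides $\det L$, and $L$ has rank at least $g/2$ over $\FF_3$. Its rows
span a totally isotropic subspace for the nondegenerate form $D$ on
$\FF_3^g$. This form is therefore hyperbolic, and
$(-1)^{h'}=\det D=(-1)^{g/2}=1$ in $\FF_3$.
\end{proof}

\subsection{Classification}

\begin{thm}\label{thm:6}
There is a constant $\theta>0$ such that, as $n\to\infty$ through
multiples of $4$, all but a fraction $O(n^{-\theta})$ of the equivalence
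classes of weighing matrices of order $n$ and weight $6$ contain $W(G)$
or $W(G)^T$ for some loopless $4$-regular multigraph $G$. Moreover,
\[
N(n,6)=\bigl(2+O(n^{-\theta})\bigr)U(n/4)
=\Theta\bigl((2/3)^{n/4}(n/4-1)!\bigr).
\]
\end{thm}
\begin{proof}
Put $\nu=n/4$. If the core is empty and $aa'=0$, then $W$ is equivalent
to some $W(G)$ or $W(G)^T$. By the remarks after Lemma~\ref{lem:cell},
these matrices form $2U(\nu)$ or $2U(\nu)-1$ classes. In view of
Lemma~\ref{lem:U}, it suffices to show that there are
$O(n^{-\theta}u(\nu))$ other classes.

List the summands of the core as $L_1,\dots,L_t$ with $\xi>0$, and
$L'_1,\dots,L'_j$ with $\xi=0$. We use a fixed representative for each
class of summands. Let $g,h,h'$ now denote the totals for the core, so
that $a+a'=\nu-g/4$. The numbers $h$ and $h'$ are even, because the
$4a+h$ halves of rows and the $4a'+h'$ halves of columns come in pairs.
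By Lemma~\ref{lem:types}(ii), we can fix a pairing of the marked rows
within each $L'_i$, and a pairing of the marked rows of
$L_1\oplus\dots\oplus L_t$. We do the same for the marked columns.

Form a $4$-regular multigraph $G$, possibly with loops, whose vertices
are the row cells. It has one edge for each twin pair with both halves
in row cells. It also has one edge for each of the chosen pairs of
marked rows, joining the cells which contain their partners. Define $G'$
in the same way on the column cells.

By Section~\ref{Sec:graphs}, $W$ is determined up to equivalence by the
two lists, by $G$ and $G'$, and by the oriented edges assigned to the
chosen pairs. There are at most $n^{(h+h')/2}$ choices for these edges.
Neither $G$ nor $G'$ depends on the order of $L'_1,\dots,L'_j$. We may
therefore require that the edges assigned to the first pairs of marked
rows of $L'_1,\dots,L'_j$ come in increasing order, for a fixed
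numbering of the edges of $G$. This divides the bound by $j!$.

Let $g_i$ be the order of $L_i$. The orders of the $L'_i$ are bounded,
and $(h+h')/2-g/4=-\sum_i\xi(L_i)$. By Lemma~\ref{lem:U}
and~(\ref{eq:u}), the number of classes with given lists and given
$a,a'$ is at most
\begin{equation}\label{eq:main}
\frac{U'(a)U'(a')\,n^{(h+h')/2}}{j!}\le
Cu(\nu)\binom{a+a'}{a}^{-1}\frac{C^j}{j!}
\prod_{i=1}^tC^{g_i}n^{-\xi(L_i)}.
\end{equation}
By Lemma~\ref{lem:types}(i), the sum of $C^{g_i}n^{-\xi(L_i)}$ over all
choices of a single $L_i$ is at most
\[
\eta=\sum_{q\ge1}(q+1)^2(Cn^{-\theta})^q=O(n^{-\theta}).
\]
By Lemma~\ref{lem:types}(ii), the sum of $C^j/j!$ over all lists
$L'_1,\dots,L'_j$ is $O(1)$. Both estimates hold for any constant $C$.

Suppose that $aa'=0$ and the core is nonempty. A summand with $\xi=0$
has both marked rows and marked columns, so $j=0$ and $t\ge1$. Given the
lists, there are at most two choices of $(a,a')$. Hence these classes
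number $O(u(\nu)\sum_{t\ge1}\eta^t)=O(n^{-\theta}u(\nu))$.

Suppose that $aa'>0$. Given the lists, $b=a+a'=\nu-g/4$ is fixed, and
\[
\sum_{0<a<b}\binom ba^{-1}\le\frac4b\le\frac{4(1+g/4)}{\nu}
\le\frac{4\cdot2^g}{\nu}.
\]
The factor $2^g$ can be absorbed in the constants of~(\ref{eq:main}).
Hence these classes number
$O(n^{-1}u(\nu)\sum_{t\ge0}\eta^t)=O(n^{-1}u(\nu))$. This completes the
proof.
\end{proof}

\begin{rem}
Exceptional classes do occur. For $n=12$ the only multigraph is the
doubled triangle, and it accounts for two of the eight classes
in~\cite{HM}. Since $W(G)$ determines $G$, any complete list for weight
$6$ must include a list of all $4$-regular graphs.
\end{rem}

\section{Other weights}\label{Sec:other}

For $k\le5$, the classifications in~\cite{CRS} and~\cite{HM} give a
bounded number of indecomposable classes of each order. The usual
estimate for partitions then yields $N(n,k)\le e^{O(\sqrt n)}$. Every
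larger weight behaves differently.

\begin{thm}\label{thm:all}
Let $k\ge6$ and let $n$ be admissible. Then $N(n,k)\ge C^{-n}n^{n/4}$ if
$k$ is even, and $N(n,k)\ge C^{-n}n^{n/8}$ if $k$ is odd.
\end{thm}
\begin{proof}
If $W$ has order $n$ and weight $l$, then
\[
\begin{pmatrix}W&I_n\\-I_n&W^T\end{pmatrix}
\]
is a weighing matrix of order $2n$ and weight $l+1$. In particular,
every weight occurs. A matrix of order $2n$ has at most $16^n$
submatrices of order $n$, so $N(2n,l+1)\ge16^{-n}N(n,l)$.

A weighing matrix of weight $l\ge3$ has order at least $4$. Hence the
bound for $k=2l$ follows from Proposition~\ref{prop:lower} with $d=1$.
The bound for $k=2l+1$ then follows from the inequality above and
Lemma~\ref{lem:pad}.
\end{proof}

Table~\ref{Tab} collects the resulting bounds on
$\gamma(k)=\limsup_{n\to\infty}\log N(n,k)/(n\log n)$, where $n$ runs
over the admissible orders. The first weight for which $\gamma(k)$
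remains undetermined is $7$.

\begin{table}[thb]
\caption{Growth of the number of weighing matrices of weight $k$}
\label{Tab}
\begin{center}
{\small
\begin{tabular}{l|l|l}
\hline
Weight $k$ & Exponent & References\\
\hline
$k\le5$ & $\gamma(k)=0$ & \cite{CRS}, \cite{HM}\\
$k=6$ & $\gamma(k)=1/4$ & Theorem~\ref{thm:6}\\
$k=2^d$, $d\ge2$ & $\gamma(k)=d/2-1$ & Theorem~\ref{thm:2d}\\
$k=2^dl$, $d\ge1$, $l\ge3$ odd &
$d/2-1/4\le\gamma(k)<\frac12\log_2k-1$ &
Proposition~\ref{prop:lower}, Theorem~\ref{thm:upper}\\
$k\ge7$ odd & $1/8\le\gamma(k)<\frac12\log_2k-1$ &
Theorems~\ref{thm:upper}, \ref{thm:all}\\
\hline
\end{tabular}
}
\end{center}
\end{table}

\end{document}
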